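\documentclass[10pt,conference]{IEEEtran}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\mX}{\mathcal X}
\newcommand{\mY}{\mathcal Y}
\newcommand{\mC}{\mathcal C}
\newcommand{\mE}{\mathcal E}
\newcommand{\mW}{\mathcal W}
\newcommand{\ve}{\varepsilon}

\DeclareMathOperator{\comm}{comm}

\title{A Short Proof of the Single-Serving\\ Channel Coding Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Which code should be used on a channel that is available only once, if
every codeword must be decoded with error at most $\ve$? We show that
one can simply maximize the sum of the codewords' success
probabilities minus $1-\ve$ per codeword. This proves the capacity
bounds of Renner, Wolf, and Wullschleger in a few lines, with better
constants and without random coding or expurgation.
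\end{abstract}

\section{Introduction}

Shannon's formula~\cite{Shannon} gives the capacity of a channel as
\[
\max_{P_X}\,\bigl(H(X)-H(X|Y)\bigr)\ .
\]
It describes many independent uses of the channel, and it can be far
from the truth for one use. Take, for instance, a channel that delivers
an $n$-bit input intact with probability $1/2$ and erases all of it
otherwise. The formula gives $n/2$. Yet an erasure can be decoded to
only one codeword, so every other codeword fails half of the time.

Renner, Wolf, and Wullschleger~\cite{RWW} found the right formula for
this \emph{single-serving} case. Their main theorem states that the
number of bits which one use of a channel $\mW$ can carry with error at
most $\ve$ is
\[
C^{\ve}_{\comm}(\mW)\approx
\max_{P_X}\,\bigl(H^{\ve}_{\min}(X)-H^{\ve}_{\max}(X|Y)\bigr)\ ,
\]
up to changes of the smoothing parameters and additive terms that depend
only on the error parameters. (The exact statement is
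Theorem~\ref{thm:main} below.) Their proof passes through the common
randomness of $X$ and $Y$. It uses a chain rule for smooth entropies, a
random choice of codewords, a decomposition into flat distributions, and
the expurgation of bad codewords.

The purpose of this paper is to replace these steps by one extremal
choice. We reward a set of inputs with the sum of its success
probabilities, charge it $1-\ve$ per element, and take the best set.
Since \emph{deleting} an element does not help, every codeword has error
at most $\ve$. Since \emph{adding} an element does not help, the code is
large. The proof relies on no outside result, and it improves the lower
bound of~\cite{RWW} by at least two bits.

\section{Notation and Previous Work}

\subsection{Channels and Smooth Entropies}

A channel $\mW=P_{Y|X}$ has input alphabet $\mX$, output alphabet $\mY$,
and transition probabilities $W(y|x)$. The alphabets are finite; the
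countable case is treated at the end of Section~\ref{sec:comm}.
Logarithms are binary, $\log 0=-\infty$, and the permitted decoding
error satisfies $0<\ve\leq 1$.

A \emph{code with error at most $\ve$} is a set $\mC\subseteq\mX$ for
which there is a decoder $d:\mY\to\mC$ such that
\[
\Pr[d(Y)=x\,|\,X=x]\geq 1-\ve\qquad\text{for all }x\in\mC\ .
\]
The \emph{single-serving capacity} $C^{\ve}_{\comm}(\mW)$ is the largest
value of $\log|\mC|$ over such codes~\cite{RWW,CLB}.

For $\eta\geq0$, the smooth entropies of~\cite{RW05,RWW} are
\begin{align*}
H^{\eta}_{\min}(X)&=\max_{\mE}\min_x\,\bigl(-\log\Pr[X=x,\mE]\bigr)\ ,\\
H^{\eta}_{\max}(X|Y)&=\min_{\mE}\max_y\,\log|L_y(\mE)|\ ,
\end{align*}
where $\mE$ ranges over the events with $\Pr(\mE)\geq1-\eta$, possibly
depending on additional randomness, and
\[
L_y(\mE)=\{x:\Pr[X=x,\,Y=y,\,\mE]>0\}\ .
\]
We omit the superscript if $\eta=0$. Increasing $\eta$ admits more
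events, so it can only raise $H^{\eta}_{\min}$ and lower
$H^{\eta}_{\max}$.

\subsection{Random and Maximal Codes}

The difficulty of the theorem lies in its lower bound. Write
$\delta=\ve-\ve'-\ve''$ and
$K=2^{H^{\ve'}_{\min}(X)-H^{\ve''}_{\max}(X|Y)}$. The claim is that there
is a code with at least $\delta^2K/(4\ve)$ elements.

The shortest earlier route known to us is to strip the argument
of~\cite{RWW} down to random coding and expurgation. One draws $M$
independent codewords, bounds the expected average error by
$\ve'+\ve''+M/K$, and fixes a good codebook. One then uses Markov's
inequality to retain $M(\delta-M/K)/\ve$ of the codewords, and finally
optimizes and rounds $M$. The first half of this route has concise
modern treatments~\cite{WCR,PPV,Cheng,EF}, but random coding controls
the average error, so the second half is still needed.

Feinstein's maximal codes~\cite{Feinstein}, refined in~\cite{PPV},
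control the error of every codeword directly. His lemma involves a
threshold $\gamma$ on the ratio $W(y|x)/P_Y(y)$. Translating it into
smooth entropies in the obvious way gives the error bound
$\ve'+\ve''+\gamma/K+M/\gamma$. The best $\gamma$ yields $\delta^2K/4$
codewords, which misses the claim by a factor of $\ve$.

Our argument gives at least $\delta K$ codewords. It has no threshold or
code size to tune, and the code does not depend on $P_X$, $\ve'$, or
$\ve''$.

\subsection{Coding as an Optimization Problem}

The idea of using a code that cannot be extended is Feinstein's. The work
closest to ours is that of Barman and Fawzi~\cite{BF}. They maximize
$\sum_y\max_{x\in\mC}W(y|x)$ for a given code size, and bound the
\emph{average} error of the greedy solution through the gain from adding
one codeword. They also point out the connection with facility
location~\cite{CFN}, where a fixed charge per element and the moves of
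adding and deleting are classical~\cite{KH}. A sum of minima as in
\eqref{eq:overlap} below, with a multiple of $P_Y$ in place of $m_{\mC}$,
appears in the random-coding bounds of~\cite{PPV,Cheng}.

What we have not found in earlier work is the observation that the charge
$1-\ve$ makes these two moves prove the maximal-error coding theorem. Our
upper bound, in contrast, is not new in substance. It is the argument of
Renes and Renner~\cite{RR}, adapted to the present definitions; the same
input distribution occurs in~\cite[Theorem~3]{RWW}.

\section{Extremal Codes}

Fix $\mW$ and $\ve$. We select a code by means of the following
quantity.

\begin{definition}
For $\mC\subseteq\mX$, let $m_{\mC}(y)=\max_{x\in\mC}W(y|x)$, with
$m_{\emptyset}=0$, and let
\[
F(\mC)=\sum_y m_{\mC}(y)-(1-\ve)\,|\mC|\ .
\]
A set $\mC$ is \emph{extremal} if it maximizes $F$.
\end{definition}

An extremal set exists because $\mX$ is finite. It is not empty, because
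$F(\{x\})=\ve>0=F(\emptyset)$.

\begin{lemma}\label{lem:extremal}
Every extremal set $\mC$ is a code with error at most $\ve$, and
\begin{equation}\label{eq:overlap}
\sum_y\min\bigl(W(y|x),m_{\mC}(y)\bigr)\geq\ve
\qquad\text{for all }x\in\mX\ .
\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $d(y)$ be an element $x\in\mC$ with $W(y|x)=m_{\mC}(y)$. Deleting
$x\in\mC$ lowers $m_{\mC}(y)$ only if $d(y)=x$, and then by at most
$W(y|x)$. Hence
\[
0\leq F(\mC)-F(\mC\setminus\{x\})\leq\sum_{y:\,d(y)=x}W(y|x)-(1-\ve)\ ,
\]
so $x$ is decoded correctly with probability at least $1-\ve$.

Adding $x\notin\mC$ raises $m_{\mC}(y)$ by
$W(y|x)-\min(W(y|x),m_{\mC}(y))$. Since $\sum_yW(y|x)=1$, we get
\[
0\leq F(\mC)-F(\mC\cup\{x\})
=\sum_y\min\bigl(W(y|x),m_{\mC}(y)\bigr)-\ve\ .
\]
For $x\in\mC$, the sum in \eqref{eq:overlap} equals $1$.
\end{IEEEproof}

\section{Communication}\label{sec:comm}

We now average \eqref{eq:overlap} over the inputs, which shows that an
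extremal code is large.

\begin{theorem}\label{thm:lower}
For all $\mW$, all $P_X$, and all $\ve',\ve''\geq0$ with
$\ve(1-\ve')>\ve''$, we have
\begin{align*}
C^{\ve}_{\comm}(\mW)&\geq H^{\ve'}_{\min}(X)-H^{\ve''}_{\max}(X|Y)\\
&\qquad-\log\frac1{\ve(1-\ve')-\ve''}\ .
\end{align*}
\end{theorem}

\begin{IEEEproof}
Let the events $\mE'$ and $\mE''$ attain $a=H^{\ve'}_{\min}(X)$ and
$b=H^{\ve''}_{\max}(X|Y)$, and put $p(x)=\Pr[X=x,\mE']$ and
$L_y=L_y(\mE'')$. By definition,
\begin{align*}
p(x)&\leq\min\bigl(P_X(x),2^{-a}\bigr)\ , &
\textstyle\sum_xp(x)&\geq1-\ve'\ ,\\
|L_y|&\leq2^b\ , & \Pr[X\notin L_Y]&\leq\ve''\ .
\end{align*}
Let $\mC$ be extremal. Multiply \eqref{eq:overlap} by $p(x)$, sum over
$x$, and bound the minimum by its first entry if $x\notin L_y$ and by its
second entry otherwise:
\begin{align*}
\ve(1-\ve')
&\leq\sum_{x,y}p(x)\min\bigl(W(y|x),m_{\mC}(y)\bigr)\\
&\leq\sum_y\sum_{x\notin L_y}P_X(x)W(y|x)
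   +\sum_y\sum_{x\in L_y}2^{-a}m_{\mC}(y)\\
&\leq\ve''+2^{b-a}\,|\mC|\ .
\end{align*}
The last step uses
$\sum_ym_{\mC}(y)\leq\sum_{x\in\mC}\sum_yW(y|x)=|\mC|$. By
Lemma~\ref{lem:extremal}, $\log|\mC|\leq C^{\ve}_{\comm}(\mW)$, and the
statement follows.
\end{IEEEproof}

For the opposite direction, a code supplies its own input distribution
and its own smoothing event.

\begin{theorem}\label{thm:upper}
For all $\mW$, we have
\[
C^{\ve}_{\comm}(\mW)\leq
\max_{P_X}\,\bigl(H_{\min}(X)-H^{\ve}_{\max}(X|Y)\bigr)\ .
\]
\end{theorem}

\begin{IEEEproof}
Let $\mC$ be a code with error at most $\ve$ and decoder $d$, and let $X$
be uniform on $\mC$. Then $H_{\min}(X)=\log|\mC|$. The event
$\mE=\{d(Y)=X\}$ has probability at least $1-\ve$, and
$L_y(\mE)\subseteq\{d(y)\}$. Hence $H^{\ve}_{\max}(X|Y)\leq0$.
\end{IEEEproof}

These two bounds contain the main result of Renner, Wolf, and
Wullschleger.

\begin{theorem}[{\cite[Theorem~4]{RWW}}]\label{thm:main}
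For all channels $\mW$, all $\ve',\ve'',\ve_2\geq0$, all
$\ve>\ve'+\ve''$, and all $0<\ve_1\leq1$, we have
\begin{align*}
&\max_{P_X}\bigl(H^{\ve'}_{\min}(X)-H^{\ve''}_{\max}(X|Y)\bigr)
 -\log\frac{4\ve}{(\ve-\ve'-\ve'')^2}\\
&\quad\leq C^{\ve}_{\comm}(\mW)\\
&\quad\leq\max_{P_X}\bigl(H^{\ve_2}_{\min}(X)
 -H^{\ve_1+\ve_2+2\ve}_{\max}(X|Y)\bigr)+\log\frac1{\ve_1}\ .
\end{align*}
\end{theorem}

\begin{IEEEproof}
With $\delta=\ve-\ve'-\ve''$, we have $0<\delta\leq\ve\leq1$ and thus
\[
\ve(1-\ve')-\ve''\geq\delta\geq\delta^2/\ve\ .
\]
Theorem~\ref{thm:lower} therefore gives the first inequality, with two
bits to spare. The second follows from Theorem~\ref{thm:upper}, the
monotonicity of the smooth entropies, and $\log(1/\ve_1)\geq0$.
\end{IEEEproof}

We close with two remarks on conventions. First, \cite{RWW} also
describes smoothing as the replacement of $XY$ by a pair $\bar X\bar Y$
that differs from it with probability at most $\eta$. The proofs cover
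this description as well. In Theorem~\ref{thm:lower}, take
$\mE'=\{\bar X=X\}$ and $\mE''=\{\bar X\bar Y=XY\}$ for the respective
optimal replacements. Then $p(x)\leq P_{\bar X}(x)$, and $L_y$ lies in
the support of $P_{\bar X|\bar Y=y}$, as required. In
Theorem~\ref{thm:upper}, take $\bar X=d(Y)$ and $\bar Y=Y$.

Second, the alphabets may be countable, if maxima are read as suprema.
Finiteness was needed only for the existence of an extremal set. So apply
Lemma~\ref{lem:extremal} to a finite subset $\mX_0\subseteq\mX$, and sum
only over $x\in\mX_0$ in the proof of Theorem~\ref{thm:lower}. This gives
\[
\ve\sum_{x\in\mX_0}p(x)\leq\ve''+2^{b-a}\,2^{C^{\ve}_{\comm}(\mW)}\ ,
\]
and it remains to let $\mX_0$ exhaust $\mX$.

\section{Conclusions}

The smooth-entropy bounds on the single-serving capacity follow from
comparing one extremal set with the sets that differ from it in one
element. No other property of the maximum was used, so any local maximum
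of $F$ under single additions and deletions is an equally valid code.
Because no codewords are discarded, the loss $\log(4\ve/\delta^2)$ in the
lower bound drops to at most $\log(1/\delta)$.

The argument is classical in that it takes pointwise maxima of output
distributions. We leave open whether it has an equally short counterpart
for channels with quantum outputs, where it might give the average-error
bound of~\cite{Cheng} a maximal-error analogue without expurgation.

\end{document}
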